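# When is the sign randomization test of forecast dominance valid?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehm and Krüger proposed testing forecast dominance by attaching random signs to differences of elementary scores. We ask which assumptions this test needs for quantile and expectile forecasts. For integral statistics, a Lindeberg condition and a stable, nondegenerate covariance suffice at every level below 1/2, however the data cluster. For the supremum statistic they do not suffice. We show that a bound on the clustering of the data guarantees validity if and only if it satisfies a truncated integral condition of Fernique type. For bounded stationary data with strong mixing coefficients $O(k^{-\varrho})$, the supremum test is valid if $\varrho>1$, while for $\varrho=1$ its asymptotic size can be arbitrarily close to one. We also give a necessary and sufficient condition for weak convergence of the randomized process.

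**Keywords:** comparative forecast evaluation, randomization, martingales, chaining.

## 1. Introduction

Two point forecasts of a quantile or an expectile can be ranked by any consistent scoring function, and the ranking may depend on the choice. One forecast *dominates* the other if it does at least as well under all of them. By the mixture representation in [3], it is enough to compare the forecasts under a one-parameter family of elementary scores $S_\theta$. Ehm and Krüger [4] test dominance by applying a functional $T$ to the normalized sum $D_n(\theta)$ of elementary score differences. They obtain critical values by giving the summands random signs.

Their justification has two parts. The first consists of weak convergence theorems for the randomized process and for the centered observed process [4, Theorems 4.1 and 4.2]. These assume Hölder bounds on the clustering of the data, tail and moment bounds, and the convergence of two covariance functions. They concern linearly interpolated processes, and the second theorem is restricted to a bounded range of $\theta$. The other part is a one-sided form of Anderson's inequality, which was conjectured in [4] and has since been proved by Fogarty [6]. Together, [4] and [6] give the strongest validity result for this test that we know of.

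It remains to ask which of the assumptions are needed. The answer depends on the statistic.

- For integral statistics, no clustering condition, no interpolation and no moments beyond the second are needed. The covariance of the randomized process need not converge (Theorem 4.2).
- For the supremum statistic, the corresponding claim is false. We identify exactly which clustering bounds guarantee validity (Theorem 4.3). The Hölder modulus $r^\kappa$ can be relaxed to $(\log 1/r)^{-s}$ if and only if $s>1$. Clusters of $o(\sqrt n)$ points are harmless, but clusters of order $\sqrt n$ are not.
- For independent data, the supremum test needs no clustering condition either. For stationary data, the critical strong mixing rate is $1/k$ (Corollary 5.1).

We also replace the assumptions of [4, Theorem 4.1] by a necessary and sufficient condition (Theorem 4.1), and we show that stability of the covariance cannot be dropped (Proposition 4.1). Related work and the origin of the methods are discussed in Section 6.

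## 2. Testing for forecast dominance

### 2.1 Formal setup

For each $n$, let $(x_{k1},x_{k2},y_k)$, $k\le n$, be two forecasts and an observation, adapted to a filtration $(\mathcal F_k)$ under a law $Q_n$. The whole array may change with $n$. We write $E_{k-1}$ for expectation given $\mathcal F_{k-1}$, computed from a regular conditional distribution.

Fix $\tau\in(0,1)$. The elementary score differences are [3, 4]
$$d_k(\theta)=I(\theta,y_k)\{1_{\theta<x_{k1}}-1_{\theta<x_{k2}}\}.$$
Here $I(\theta,y)=1_{y\le\theta}-\tau$ for the $\tau$-quantile, and $I(\theta,y)=(1-\tau)(\theta-y)_+-\tau(y-\theta)_+$ for the $\tau$-expectile. Put $m_k=1$ for quantiles and $m_k=|y_k-x_{k1}|\vee|y_k-x_{k2}|$ for expectiles.

The function $d_k$ is right-continuous. Its total variation measure $V_k$ satisfies
$$V_k\le\delta_{x_{k1}}+\delta_{x_{k2}}+\delta_{y_k}\qquad\text{or}\qquad V_k\le m_k(\delta_{x_{k1}}+\delta_{x_{k2}})+\mathrm{Leb}|_{[x_{k1}\wedge x_{k2},\,x_{k1}\vee x_{k2}]},\tag{2.1}$$
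for quantiles and expectiles respectively. In both cases
$$|d_k|\le m_k,\qquad V_k(\mathbb R)\le4m_k.\tag{2.2}$$

Let $h_k=E_{k-1}d_k$ and $\tilde d_k=d_k-h_k$, and define
$$D_n=n^{-1/2}\sum_{k\le n}d_k,\qquad M_n=n^{-1/2}\sum_{k\le n}h_k,\qquad\tilde D_n=D_n-M_n .$$
The empirical covariance functions are
$$\gamma_n(\theta,\theta')=n^{-1}\sum_k d_k(\theta)d_k(\theta'),\qquad\tilde\gamma_n(\theta,\theta')=n^{-1}\sum_k\tilde d_k(\theta)\tilde d_k(\theta').$$

### 2.2 Hypotheses

Let $\Theta_n\subset\mathbb R$ be a non-random interval or finite set. As in [4], the hypothesis that forecast 1 dominates forecast 2 is
$$H_-:\quad M_n\le0\ \text{ on }\Theta_n,\ \text{almost surely}.$$
It contains the hypothesis of equal performance at every step,
$$H_0^s:\quad h_k=0\ \text{ on }\Theta_n\text{ for all }k\le n,\ \text{almost surely}.$$

## 3. Randomization tests

### 3.1 The test

We consider $T_p(f)=\|f_+\|$. For $p=\infty$, $\|\cdot\|$ is the supremum norm on $\Theta_n$. For $1\le p<\infty$, $\Theta_n=\Theta$ is a fixed interval and $\|\cdot\|$ is the norm of $L^p(\nu)$, where $\nu$ is a Borel measure on $\Theta$ that is finite on bounded sets. We write $T$ when $p$ is understood.

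Let $\sigma_k$ be independent fair signs, independent of the data, and put $D_n^*=n^{-1/2}\sum_k\sigma_kd_k$. We write $Pr^*$ for probability given the data. Fix $\alpha\in(0,1/2)$. The test rejects if
$$T(D_n)>c_n^*,\qquad c_n^*=\inf\{c:\ Pr^*[T(D_n^*)\le c]\ge1-\alpha\}.$$
With Lebesgue measure as $\nu$, these are the tests of [4], without interpolation.

We call the test *valid* along $(Q_n)$ if the following three implications hold.

- **(V1)** If $Q_n\in H_-$ for all $n$, then $\limsup_n Pr[T(D_n)>c_n^*]\le\alpha$.
- **(V2)** If $Q_n\in H_0^s$ for all $n$, then $Pr[T(D_n)>c_n^*]\to\alpha$.
- **(V3)** If $T(M_n)\to\infty$ in probability, then $Pr[T(D_n)>c_n^*]\to1$.

Since we allow arbitrary sequences $(Q_n)$, (V1) controls the size uniformly over any class of laws on which the assumptions hold uniformly.

### 3.2 The one-sided Anderson inequality

The means $h_k$ inflate the covariance of the randomized process. The following result shows that this makes the test conservative.

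**Fogarty's inequality** [6, Corollary 2.2]. *Let $X,Y$ be centered Gaussian vectors in $\mathbb R^d$ with $\mathrm{Cov}\,Y-\mathrm{Cov}\,X$ positive semidefinite. For every closed convex set $K$,*
$$Pr[Y\in K]\le\max\{1/2,\ Pr[X\in K]\}.\tag{3.1}$$

## 4. Asymptotics for quantile and expectile forecasts

**Assumptions.**

- **(L)** $\sup_n n^{-1}\sum_kEm_k^2<\infty$, and $n^{-1}\sum_kE\,m_k^21_{m_k>\epsilon\sqrt n}\to0$ for every $\epsilon>0$.
- **(S)** $E|\tilde\gamma_n(\theta,\theta')-E\tilde\gamma_n(\theta,\theta')|\to0$ for all $\theta,\theta'$. We write **(S$_u$)** if this holds uniformly in $\theta,\theta'\in\Theta_n$.
- **(N)** There is no subsequence along which $T(\tilde D_n)\to0$ in probability.

***Discussion of the assumptions.*** Condition (L) is void for quantiles. Condition (S) is a law of large numbers and does not require a limit to exist. Given (L) and (S), the martingale central limit theorem yields (N) whenever $\liminf_n E\tilde\gamma_n(\theta,\theta)>0$ at one point common to all $\Theta_n$ (for $p=\infty$), or on a set of positive $\nu$-measure (for $p<\infty$). In particular, all three conditions follow from (A1) and (A3) of [4].

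### 4.1 Conditional weak convergence of $D_n^*$

**Theorem 4.1.** *Let the data be non-random and satisfy (L). Then $D_n^*$ converges weakly in $\ell^\infty(\mathbb R)$ to a tight limit if and only if $\gamma_n$ converges uniformly on $\mathbb R^2$. The limit is centered Gaussian with covariance $\lim\gamma_n$.*

Conditions (C1)–(C4) of [4] imply (L), and by [4, Lemma 8.1] they imply uniform convergence of $\gamma_n$. Theorem 4.1 also admits discrete data and limits with jumps.

### 4.2 Integral statistics

**Theorem 4.2.** *Let $1\le p<\infty$ and assume (L), (S) and (N). If $\nu$ is finite, the test based on $T_p$ is valid. It is also valid for infinite $\nu$, provided that $p\le2$ and*
$$\lim_{R\to\infty}\limsup_n\int_{|\theta|>R}\Big(n^{-1}\sum_kE\,d_k(\theta)^2\Big)^{p/2}d\nu(\theta)=0.\tag{4.1}$$

### 4.3 The supremum statistic

For an interval $A$, let $\Delta_k(A)$ be the oscillation of $d_k$ over $A\cap\Theta_n$, taken as zero if this set is empty. Then $\Delta_k(A)\le V_k(A)\wedge2m_k$. We measure clustering by
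$$K_n(A)=n^{-1}\sum_kE_{k-1}[(1+m_k)\Delta_k(A)],\qquad\hat K_n(A)=n^{-1}\sum_k\Delta_k(A).$$
For quantiles, $n\hat K_n(A)$ is at most the number of forecasts and observations that fall in $A$.

A *gauge* is a sequence of nondecreasing functions $\omega_n:[0,1]\to[1/n,1]$ such that $\omega_n(1)=1$ and $\omega_n(r)/r$ is nonincreasing. In particular $\omega_n(r)\ge r$. The clustering assumption is as follows.

- **(M)** There are non-random probability measures $\mu_n$ on $\mathbb R$ and random variables $C_n=O_p(1)$ such that $K_n(A)\le C_n\,\omega_n(\mu_n(A))$ for all open intervals $A$. If the $m_k$ are uniformly bounded, this bound may be assumed for $\hat K_n$ instead.

The measures $\mu_n$ may have atoms and unbounded support, so (M) permits ties and imposes no tail condition. The decisive property of the gauge is
$$\lim_{J\to\infty}\limsup_{n\to\infty}\Lambda_n(J)=0,\qquad\text{where}\quad\Lambda_n(J)=\sum_{j\ge J,\ 2^j\le\sqrt n}\big\{2^j\,\omega_n(2^{-2^j})\big\}^{1/2}.\tag{F}$$

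**Theorem 4.3.** *Let $p=\infty$. Fix a gauge, the functional (quantile or expectile), $\tau$ and $\alpha$.*

*(a) If (F) holds, the test is valid under (L), (S$_u$), (N) and (M). When $\Theta_n$ and $\mu_n$ do not depend on $n$, (S) can replace (S$_u$).*

*(b) If (F) fails, there are laws $Q_n\in H_0^s$ with uniformly bounded data that satisfy (L), (S$_u$), (N) and both forms of (M), such that*
$$\limsup_nPr[T_\infty(D_n)>c_n^*]=1 .$$
*Here one may take $\Theta_n=[0,1]$ or $\mathbb R$, and $\mu_n$ uniform on $[0,1]$.*

**Remark 4.1.** Let $\omega_n(r)=\omega(r)\vee\epsilon_n$. Comparing the sum with an integral shows that (F) is equivalent to
$$\int_0^{1/2}\frac{\sqrt{\omega(r)}}{r\sqrt{\log(1/r)}}\,dr<\infty\qquad\text{and}\qquad\epsilon_n=o(n^{-1/2}).$$
Thus the bound $(r\vee\beta_n)^\kappa$ used in [4] guarantees validity on an interval if and only if $\beta_n^\kappa=o(n^{-1/2})$. On a grid of mesh $\beta_n$, intervals shorter than $\beta_n$ have $\Delta_k(A)=0$, so this restriction disappears. The interpolation in [4] is therefore essential for the observed supremum when $\beta_n$ decreases slowly.

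**Remark 4.2.** If each triplet is independent of the past, then $K_n(A)\le n^{-1}\sum_kE[(1+m_k)V_k(A)]$. The right side is a non-random measure whose total mass is bounded, by (L). Normalizing it gives (M) with the gauge $r\vee n^{-1}$, which satisfies (F).

Finally, stability cannot be omitted for any of the statistics.

**Proposition 4.1.** *Let $1\le p\le\infty$, let $\Theta_n=[0,1]$, and let $\nu$ be Lebesgue measure. For every $\eta>0$ there are $Q_n\in H_0^s$ that satisfy (L), (N), and (M) with the gauge $r\vee n^{-1}$, such that $\liminf_nPr[T_p(D_n)>c_n^*]\ge1-\eta$.*

## 5. Independent and stationary data

We call the model *stationary ergodic* if the triplets are components of a fixed two-sided stationary ergodic sequence whose past up to time $k$ generates $\mathcal F_k$, and if $\Theta_n=\Theta$ is fixed.

**Corollary 5.1.** *Assume (N). For $p<\infty$, let $\nu$ be as in Theorem 4.2.*

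*(a) If each triplet is independent of the past and (L) holds, the test is valid for every $p\in[1,\infty]$.*

*(b) If the model is stationary ergodic and $Em_1^2<\infty$, the test is valid for every $p<\infty$.*

*(c) Suppose that the model is stationary ergodic and that the triplets have strong mixing coefficients $O(k^{-\varrho})$ with $\varrho>1$. For expectiles, suppose also that the data are bounded. Then the test is valid for $p=\infty$.*

*(d) Part (c) is false for $\varrho=1$. For every $\eta>0$ there is a stationary ergodic model in $H_0^s$ that satisfies (N), has bounded data, bounded forecast densities and mixing coefficients $O(1/k)$, and has $\liminf_nPr[T_\infty(D_n)>c_n^*]\ge1-\eta$.*

## 6. Discussion

*Test size control.* Inequality (3.1) is due to Fogarty [6], who also derives conservative one-sided inference from it in fixed finite dimension. To pass to processes we use the fact that (V1) requires only a lower bound on $c_n^*$. Finitely many coordinates of $D_n^*$ supply such a bound, so no limit of $\gamma_n$ is needed.

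*Martingale empirical processes.* Sufficient conditions for uniform martingale central limit theorems appear in [9, 12], and for marked empirical processes in [5, 8]. The advantage of working in $L^2$ is exploited in [19]. Lemma 7.2 uses Ossiander's chaining with adaptive truncation [13], arranged as in [20, Lemma 19.34]. The sufficiency half of Theorem 4.1 is close to Pollard's functional central limit theorem [15]. Our main addition to this line of work is the matching converse in Theorem 4.3 and Corollary 5.1.

*The source of invalidity.* Forecasts that react to past outcomes can perform a binary search for a threshold at which one of them has been lucky. Sign randomization holds the forecasts fixed and does not reproduce this search. The device is familiar from online learning of thresholds [1, 10, 17]. Here we spread the search over scales so that it fits a prescribed gauge, and we embed it in a stationary process.

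*Limitations.* Theorem 4.3 characterizes the gauges that guarantee validity, not the individual laws under which the test is valid. Proposition 4.1 shows that (S) cannot be deleted, but it does not exclude weaker substitutes. We give no rates of convergence. For expectiles, Corollary 5.1(c) requires bounded data, although Theorem 4.3 does not.

## 7. Proofs

We begin by approximating the processes by step functions $P_Jf$. Below, $W_n$ stands for either $\tilde D_n$ or $D_n^*$. The latter is a martingale sum for the filtration enlarged by the signs, and the signs change neither $m_k$ nor $\Delta_k$. The goal is
$$\lim_{J\to\infty}\limsup_nPr[\|W_n-P_JW_n\|>\eta]=0\qquad\text{for every }\eta>0.\tag{7.1}$$

For $p<\infty$, put $\Theta^J=\Theta$ if $\nu$ is finite, and $\Theta^J=\Theta\cap[-J,J]$ otherwise. Choose nested finite partitions of the sets $\Theta^J$ into singletons and open intervals, with each open interval of $\nu$-mass at most $\delta_J$. Discard cells of mass zero. On each cell let $P_Jf$ be the $\nu$-average of $f$, and let $P_Jf=0$ outside $\Theta^J$.

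**Lemma 7.1.** *Assume (L), with $\nu$ as in Theorem 4.2. If $\delta_J\to0$ fast enough, then (7.1) holds.*

*Proof.* Let $r=p\vee2$. Bounding $|d_k-P_Jd_k|$ on each open cell by its variation there, we get from (2.2)
$$\int_{\Theta^J}|d_k-P_Jd_k|^r\,d\nu\le\delta_J\sum_{A\text{ open cell}}V_k(A)^r\le\delta_J(4m_k)^r.$$
Martingale differences $\xi_k$ in $L^r$, $r\ge2$, satisfy $E\|\sum\xi_k\|^2\le(r-1)\sum E\|\xi_k\|^2$ [14]. Hence
$$E\|W_n-P_JW_n\|^2_{L^r(\Theta^J)}\le64(r-1)\,\delta_J^{2/r}\,n^{-1}\sum_kEm_k^2 .$$
If $p<2$, passing to the $L^p$ norm costs a factor $\nu(\Theta^J)^{1/p-1/2}$, which the choice of $\delta_J$ absorbs. If $\nu$ is infinite, Jensen's inequality bounds $E\int_{|\theta|>J}|W_n|^p\,d\nu$ by the integral in (4.1). ∎

For $p=\infty$, cut the line at the $i/N$-quantiles of $\mu_n$, where $0<i<N=2^{2^j}$. The cut points and the open intervals they leave form a partition into at most $2N$ cells. Each open cell has $\mu_n$-mass at most $1/N$, and the partitions are nested in $j$. In each cell that meets $\Theta_n$, choose a point of $\Theta_n$. Let $\pi_j\theta$ be the point chosen in the cell of $\theta$, and put $P_Jf=f\circ\pi_J$.

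**Lemma 7.2.** *Under (L), (M) and (F), (7.1) holds.*

*Proof.* We treat $\tilde D_n$; the proof for $D_n^*$ is the same. For an adapted sequence $f=(f_k)$, write $\mathbb Gf=n^{-1/2}\sum_k(f_k-E_{k-1}f_k)$. Fix $\epsilon\in(0,1)$, let $L$ be the largest integer with $2^L\le\epsilon\sqrt n$, and take $n$ so large that $L>J$. Put
$$a_j=C\{\omega_n(2^{-2^j})+2^j/n\},\qquad b_j=(na_j/2^j)^{1/2}.$$

*Step 1: the variances.* Let $\Omega_0$ be the event that $K_n(A)\le a_j/2$ for all cells $A$ of all levels $j\in[J,L]$. Under the first form of (M), its probability is close to one when $C$ is large.

For the second form, suppose $m_k\le m$ and put $Z_k=\Delta_k(A)/(2m)\in[0,1]$. Since $E_{k-1}e^{-Z_k}\le\exp(-E_{k-1}Z_k/2)$, the exponential supermartingale bound gives
$$Pr\Big[\sum_kE_{k-1}Z_k>2\sum_kZ_k+2x\Big]\le e^{-x}.$$
Take $x=2^{j+1}$ and sum over cells and levels. Again $Pr[\Omega_0]$ is close to one when $C$ and $J$ are large, and $C$ does not depend on $\epsilon$ or $J$.

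Let $\Delta_k^j$ denote $\Delta_k$ of the level-$j$ cell containing $\theta$. On $\Omega_0$, both $n^{-1}\sum_kE_{k-1}\Delta_k^j$ and $n^{-1}\sum_kE_{k-1}(\Delta_k^j)^2$ are at most $a_j$.

*Step 2: the chain.* Let $N_k=N_k(\theta)$ be the first $j\in[J,L]$ with $\Delta_k^j>b_j$, and put $N_k=L$ if there is none. Then
$$d_k(\theta)-d_k(\pi_J\theta)=\sum_{j=J+1}^Lu_k^j+\sum_{j=J}^Lv_k^j,$$
where
$$u_k^j=\{d_k(\pi_j\theta)-d_k(\pi_{j-1}\theta)\}1_{N_k\ge j},\qquad v_k^j=\{d_k(\theta)-d_k(\pi_j\theta)\}1_{N_k=j}.$$
We have $|v_k^j|\le w_k^j:=\Delta_k^j1_{N_k=j}$, and therefore
$$|\mathbb Gv^j|\le|\mathbb Gw^j|+2n^{-1/2}\sum_kE_{k-1}w_k^j.\tag{7.2}$$

For $j>J$, the sequences $u^j$ and $w^j$ depend on $\theta$ only through its level-$j$ cell. They are bounded in absolute value by $\Delta_k^{j-1}\wedge b_{j-1}$.

We use Freedman's inequality [7]: a martingale $S$ with increments bounded by $c$ satisfies
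$$Pr\big[|S|>\sqrt{2vx}+2cx/3,\ \langle S\rangle\le v\big]\le2e^{-x}.$$
Apply it with $v=a_{j-1}$, $c=2b_{j-1}/\sqrt n$ and $x=2^{j+1}$. On $\Omega_0$, outside an event of probability at most $\sum_{j>J}8\cdot2^{2^j}e^{-2^{j+1}}$, we obtain
$$|\mathbb Gu^j|\vee|\mathbb Gw^j|\le9(2^{j-1}a_{j-1})^{1/2}\qquad\text{for all }\theta\text{ and }J<j\le L.$$

For $j<L$ we have $w_k^j\le(\Delta_k^j)^2/b_j$, so on $\Omega_0$ the last term of (7.2) is at most $2(2^ja_j)^{1/2}$. For $j=L$ it is at most $2\sqrt n\,a_L$.

Finally, $w_k^J\le2m_k1_{2m_k>b_J}$ for all $\theta$, and $b_J/\sqrt n$ is bounded away from zero because $\omega_n(r)\ge r$. So (L) gives $E\sup_\theta|\mathbb Gv^J|\to0$.

*Step 3: summation.* Outside the exceptional events,
$$\|\tilde D_n-P_J\tilde D_n\|\le20\sum_{j=J}^L(2^ja_j)^{1/2}+2\sqrt n\,a_L+o_p(1).$$
The sum is at most $\sqrt C\{\Lambda_n(J)+2\epsilon\}$. Since $\sqrt n<2^{L+1}/\epsilon$, we also have $\sqrt n\,a_L\le C\{2\Lambda_n(J)^2/\epsilon+\epsilon\}$. Choose $C$ large, then $\epsilon$ small, then $J$ large, and apply (F). ∎

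***Proof of Theorem 4.1.*** Suppose that $\gamma_n\to\gamma$ uniformly, and let $\rho_n,\rho$ be the corresponding standard deviation semimetrics. Then $\rho_n\to\rho$ uniformly. The finite-dimensional distributions converge by Lindeberg's theorem.

By Remark 4.2, Lemma 7.2 applies with $\Theta_n=\mathbb R$, and the level-$J$ cells have $\rho_n$-diameter at most $\delta_J=C2^{-2^{J-1}}$. Hence $(\mathbb R,\rho)$ is totally bounded. Moreover, for large $n$, $\rho(\theta,\theta')\le\delta_J$ implies $\rho_n(\pi_J\theta,\pi_J\theta')\le4\delta_J$. There are at most $4\cdot2^{2^{J+1}}$ such pairs of chosen points. By the sub-Gaussian maximal inequality, the largest increment of $D_n^*$ over these pairs has expectation $O(2^{J/2}\delta_J)$, which tends to zero. Together with (7.1), this proves asymptotic $\rho$-equicontinuity, and hence weak convergence.

Conversely, weak convergence to a tight limit is uniform over uniformly bounded, uniformly Lipschitz functionals [21, Section 1.12]. Apply this to the products $f(\theta)f(\theta')$ with both factors truncated at $\pm R$. The fourth moments of $D_n^*(\theta)$ are at most $3(n^{-1}\sum m_k^2)^2$, so the truncation error tends to zero as $R\to\infty$, uniformly in $n,\theta,\theta'$. Thus $\gamma_n$ is uniformly Cauchy. ∎

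***Proof of Theorems 4.2 and 4.3(a).*** In both cases (7.1) is available. We list the linear functionals underlying the operators $P_J$ as $\ell_1,\ell_2,\dots$, with those of levels up to $J$ occupying the first $N_J$ places. They are cell averages for $p<\infty$ and point evaluations for $p=\infty$. In the latter case they may depend on $n$, and we repeat entries so that $N_J$ does not. Write $\ell f=(\ell_if)_i$.

For $p<\infty$, define $g_J$ by $g_J(\ell f)=T(P_Jf)$. For $p=\infty$, put $g_J(x)=\max_{i\le N_J}(x_i)_+$. These are continuous, convex, positively homogeneous functions that do not depend on $n$. The value $g_J(\ell f)$ is nondecreasing in $J$, and
$$g_J(\ell f)\le T(f)\le g_J(\ell f)+\|f-P_Jf\|.\tag{7.3}$$
For $p<\infty$, the monotonicity and the first inequality follow from Jensen's inequality.

By (L) and (7.1), both $\|\tilde D_n\|$ and $\|D_n^*\|$ are $O_p(1)$. Since $Pr[c_n^*>t]\le\alpha^{-1}Pr[T(D_n^*)>t]$, so is $c_n^*$. Now (V3) follows from $T(D_n)\ge T(M_n)-\|\tilde D_n\|$. For (V1) and (V2) it suffices to show that every subsequence has a further subsequence with the asserted behavior.

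*Step 1: the limit of $T(\tilde D_n)$.* Pass to a subsequence along which $n^{-1}\sum_kE[\ell_i\tilde d_k\cdot\ell_{i'}\tilde d_k]$ converges for all $i,i'$. The same averages without expectations converge in $L^1$ to the same limits. This follows from (S$_u$), or from (S) and dominated convergence when the $\ell_i$ are fixed. Also, (L) gives
$$E\max_k(m_k+E_{k-1}m_k)^2/n\to0.\tag{7.4}$$

By the martingale central limit theorem [11], $\ell\tilde D_n$ converges in finite-dimensional distributions to a centered Gaussian sequence $X$. Let $G$ be the increasing limit of $g_J(X)$. By (7.1) and (7.3), $G$ is finite and $T(\tilde D_n)\Rightarrow G$.

*Step 2: the distribution of $G$.* Let $F_G$ be its distribution function. We first show that $F_G>0$ on $(0,\infty)$. Given $\eta>0$, choose $J$ and $R$ such that, for large $n$, the event
$$\|\tilde D_n-P_J\tilde D_n\|\le\eta,\qquad\max_{i\le N_J}|\ell_i\tilde D_n|\le R$$
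has probability at least $1/2$. Divide $[-R,R]^{N_J}$ into finitely many pieces, say $\mathcal N$, such that two vectors in the same piece give step functions at distance at most $\eta$.

If $\tilde D_n'$ is an independent copy of $\tilde D_n$, the Cauchy–Schwarz inequality gives
$$Pr[\|\tilde D_n-\tilde D_n'\|\le3\eta]\ge1/(4\mathcal N).$$
By (7.3) and the portmanteau theorem, $Pr[\sqrt2\,g_{J'}(X)\le3\eta]\ge1/(4\mathcal N)$ for every $J'$. Hence $F_G(3\eta)>0$.

Each function $t\mapsto Pr[g_J(X)\le t]$ is log-concave by Prékopa's theorem [16], and so is their limit $F_G$. Therefore $F_G$ is continuous on $(0,\infty)$, and strictly increasing there as long as it is below one.

By (N), some $X_i$ is nondegenerate. Since $G>0$ whenever $X_i>0$, we have $F_G(0)\le1/2$. Thus there is a unique $q>0$ with $F_G(q)=1-\alpha$.

*Step 3: a lower bound for $c_n^*$.* Fix $t\in(0,q)$, and choose $J$ with $Pr[g_J(X)\le t]<1-\alpha$. In this step $\ell$ and $X$ are restricted to their first $N_J$ coordinates, and $\Sigma=\mathrm{Cov}\,X$. Given the data, $\ell D_n^*$ has covariance
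$$n^{-1}\sum_k(\ell d_k)(\ell d_k)'=\Sigma+\Psi_n+o_p(1),\qquad\Psi_n=n^{-1}\sum_k(\ell h_k)(\ell h_k)'.\tag{7.5}$$
Indeed, the cross terms are martingales. By Davis's inequality $E|S|\le CE[S]^{1/2}$ [2], their expected absolute values are at most a constant times
$$\Big(E\max_k|\ell\tilde d_k|^2/n\Big)^{1/2}\Big(n^{-1}\sum_kE|\ell h_k|^2\Big)^{1/2},$$
which tends to zero by (7.4) and (L). The matrices $\Psi_n$ are positive semidefinite and $O_p(1)$.

We claim that for every $R$ there is a $\delta>0$ with the following property. Let $z_k$ be finitely many non-random vectors with $\max_k|z_k|\le\delta$. Suppose that $\sum z_kz_k'$ is within $\delta$ of $\Sigma+\Psi$ for some positive semidefinite $\Psi$ of norm at most $R$. Then
$$Pr^*\Big[g_J\Big(\sum_k\sigma_kz_k\Big)\le t\Big]<1-\alpha .$$
If not, take counterexamples with $\delta\to0$ and $\Psi$ convergent. Lindeberg's theorem and the portmanteau theorem produce a centered Gaussian $Y$ with $\mathrm{Cov}\,Y-\Sigma$ positive semidefinite and $Pr[g_J(Y)\le t]\ge1-\alpha$. This contradicts (3.1).

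Apply the claim to $z_k=n^{-1/2}\ell d_k$, using (7.3)–(7.5). It gives $Pr[c_n^*>t]\to1$.

*Step 4: conclusion.* Under $H_-$ we have $T(D_n)\le T(\tilde D_n)$, so
$$\limsup_nPr[T(D_n)>c_n^*]\le1-F_G(t).$$
Letting $t\uparrow q$ proves (V1).

Under $H_0^s$ we have $\Psi_n=0$. So for each $J$, the conditional law of $g_J(\ell D_n^*)$ converges in probability to the law of $g_J(X)$. By (7.3) and by (7.1) for $D_n^*$, the conditional law of $T(D_n^*)$ converges in probability to that of $G$. Hence $c_n^*\to q$ in probability. Since $D_n=\tilde D_n$, (V2) follows. ∎

***A scheme for the counterexamples.*** Take $y_k=-1$ and two values $0\le x_k'\le x_k\le1$. A fresh fair sign $\varepsilon_k$ assigns the labels: $(x_{k1},x_{k2})=(x_k,x_k')$ if $\varepsilon_k=1$, and $(x_{k1},x_{k2})=(x_k',x_k)$ otherwise. Then $H_0^s$ holds, $m_k\le2$, and
$$d_k(\theta)=\varepsilon_k\,c(\theta)\,1_{x_k'\le\theta<x_k},\qquad1-\tau\le c(\theta):=I(\theta,-1)\le2\quad\text{on }[0,1].$$
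For the median, the same $d_k$ arise without random labels, by taking $y_k=-1$ or $y_k=2$ according to $\varepsilon_k$.

Let $n'$ be the number of $k\le n$ with $x_k'<x_k$. Given the data, $\sqrt n\,D_n^*/c$ is a difference of two partial sum processes of $n'$ signs, ordered by $x_k$ and by $x_k'$. The inequalities of Doob and Markov therefore give, for $p=\infty$,
$$c_n^*\le8\alpha^{-1}(n'/n)^{1/2}.\tag{7.6}$$

***Proof of Theorem 4.3(b).*** Put $x_k'=k/(4n)$. Put $x_k=1/4+k/(4n)$, except during an initial search phase, which we now construct.

Since (F) fails, there are $\lambda\in(0,1]$, a subsequence of $n$, and $J=J_n\to\infty$ such that $\Lambda_n(J)\ge\lambda$. For other $n$ there is no search. Let $L$ be the largest integer with $2^L\le\sqrt n$, and for $J\le j\le L$ put
$$a_j=\omega_n(2^{-2^j})\wedge2^{-J},\qquad b_j=a_j-a_{j+1},\qquad n_j=\lfloor Cnb_j/2^j\rfloor .$$
Here $a_{L+1}=0$, and $C\ge1$ is a constant to be chosen.

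We still have $\sum_j(2^ja_j)^{1/2}\ge\lambda$: either the cap $2^{-J}$ is never active, or the first term equals one. Since $\sqrt{a_j}\le\sum_{i\ge j}\sqrt{b_i}$, it follows that
$$\sum_j(2^jb_j)^{1/2}\ge\lambda/4.\tag{7.7}$$

*The search.* Stage $j$ consists of the steps $i$ with $2^{j-2}<i\le2^{j-1}$. Step $i$ starts from a half-open working interval of length $4^{1-i}$. The first working interval has left endpoint $1/2$.

In step $i$, divide the second quarter of the working interval into $n_j$ equal parts, and use their midpoints as the next $n_j$ values of $x_k$. Let $S_i$ be the sum of the corresponding signs $\varepsilon_k$. The next working interval is the first quarter if $S_i>0$, and the third quarter otherwise.

*The assumptions.* The search takes at most $Cn2^{-J}=o(n)$ observations. So $\tilde\gamma_n$ is uniformly within $o(1)$ of a non-random function, which gives (S$_u$). Condition (N) holds because $\tilde D_n(1/4)=c(1/4)\,n^{-1/2}\sum\varepsilon_k$, and (L) is clear.

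For (M), let $A$ be an open interval with $\mu_n(A)=r$. It contains at most $8nr+2$ of the equally spaced points. We count the search points in $A$ in two groups.

- Consider the steps with $4^{-i}\le r$. If the first of them belongs to stage $j$, then $2^{-2^j}\le r$. Together they use at most $Cn\sum_{j'\ge j}b_{j'}=Cna_j\le Cn\,\omega_n(r)$ points.
- Consider the steps with $4^{-i}>r$. Their second quarters are disjoint and longer than $r$, so at most two of them meet $A$. Each contributes at most
$$n_jr4^i+1\le Cn\,\omega_n(4^{-i})\,r4^i+1\le Cn\,\omega_n(r)+1$$
points, because $\omega_n(r)/r$ is nonincreasing.

Since $\omega_n(r)\ge r\vee n^{-1}$, (2.1) gives $\hat K_n(A)\le C'\omega_n(r)$ with a constant $C'$. The quantities $\Delta_k(A)$ and $m_k$ are predictable, so $K_n\le3\hat K_n$. Both forms of (M) follow.

*The rejection probability.* Let $\theta^*$ lie in the last working interval. It is below the points of step $i$ exactly when $S_i>0$, and observations outside the search phase contribute nothing at $\theta^*$. Hence
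$$D_n(\theta^*)=c(\theta^*)\,n^{-1/2}\sum_i(S_i)_+ .$$
The $S_i$ are independent, so $n^{-1/2}\sum_i(S_i)_+$ has variance at most $C2^{-J}\to0$. In stage $j$, Khintchine's inequality gives $E(S_i)_+\ge\sqrt{n_j}/4$. By (7.7), the mean is therefore at least
$$\frac1{16}\sum_{j=J}^L2^j\Big\{(Cb_j/2^j)^{1/2}-n^{-1/2}\Big\}\ge\frac{\sqrt C\,\lambda/4-2}{16}.$$
Choose $C$ so that the right side exceeds $8/\{\alpha(1-\tau)\}$. By (7.6), the rejection probability tends to one along the subsequence. ∎

***Proof of Proposition 4.1.*** In the scheme above let $x_k'=0$, and write $S_k=\varepsilon_1+\dots+\varepsilon_k$. Let $\zeta$ be the first $k\in[\delta n,n]$ with $S_k>(k/\alpha)^{1/2}$, and put $\zeta=n$ if there is none. Take $x_k=1$ for $k\le\zeta$ and $x_k=0$ afterwards.

With $t_0=T(c\,1_{[0,1)})>0$, we have $T(D_n)=t_0(S_\zeta)_+/\sqrt n$. Chebyshev's inequality gives $c_n^*\le t_0\{\zeta/(\alpha n)\}^{1/2}$. So the test rejects whenever the boundary is crossed.

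By Donsker's theorem, the lower limit of the crossing probability is at least $Pr[\sup_{\delta\le t\le1}B_t/\sqrt t>\alpha^{-1/2}]$, where $B$ is Brownian motion. This tends to one as $\delta\to0$, by the law of the iterated logarithm. The same bound gives (N). Condition (M) holds with $\mu_n$ the average of the uniform law on $[0,1]$ and the point masses at 0 and 1. ∎

## 8. Additional material

***Proof of Corollary 5.1(a).*** By Remark 4.2, only (S$_u$) needs checking. The products $\tilde d_k(\theta)\tilde d_k(\theta')$ are independent and bounded by $\bar m_k^2$, where $\bar m_k=m_k+Em_k$ also satisfies (L). Truncating at $\bar m_k\le\epsilon\sqrt n$ gives
$$E|\tilde\gamma_n(\theta,\theta')-E\tilde\gamma_n(\theta,\theta')|\le\epsilon\Big(n^{-1}\sum_kE\bar m_k^2\Big)^{1/2}+o(1),$$
uniformly in $\theta,\theta'$. ∎

***Proof of (b).*** Condition (L) follows from stationarity, and (S) from the $L^1$ ergodic theorem. ∎

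***Proof of (c).*** Conditions (L) and (S) hold as in (b). For (M) we use Rio's theorem [18, Theorem 7.2]. It states that the empirical process of a stationary sequence with uniform marginals and strong mixing coefficients $O(k^{-\varrho})$, $\varrho>1$, converges weakly to a Gaussian process with continuous paths.

Let $z_k$ be one of the three data sequences, with distribution function $F$. Using independent uniform variables $U_k$, put
$$z_k'=F(z_k-)+U_k\{F(z_k)-F(z_k-)\}.$$
Rio's theorem applies to $z_k'$, and $z_k\in(s,t)$ implies $z_k'\in[F(s),F(t-)]$.

Let $\mu$ be the average of the three marginal laws. For expectiles, include in this average the uniform law on an interval containing the data. By (2.1), uniformly over open intervals,
$$\hat K_n(A)\le C\mu(A)+O_p(n^{-1/2}).$$
By asymptotic equicontinuity, the remainder is $o_p(n^{-1/2})$ uniformly over intervals with $\mu(A)\le1/n$. So the second form of (M) holds with $\omega_n(r)=r^{1/2}\vee\epsilon_n$, for some $\epsilon_n=o(n^{-1/2})$ with $\epsilon_n\ge1/n$. This gauge satisfies (F), and Theorem 4.3(a) applies. ∎

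***Proof of (d).*** We use the scheme of Section 7 with $\Theta\supset[0,1]$. Fix an integer $R\ge2$. For $s,k\in\mathbb Z$, take the following mutually independent variables:

- lengths $N_s\in\{0,1,\dots\}$ with $Pr[N_s\ge i]=(i\vee R)^{-2}$ for $i\ge1$;
- starting points $U_s$, uniform on $(1/2,3/4)$;
- fair signs $\varepsilon_{s,i}$, $i\ge0$;
- lower forecasts $x_k'$, uniform on $(0,1/4)$.

Search $s$ is *alive* at the times $s,\dots,s+N_s-1$. Since $EN_s\le2/R$, only finitely many searches are alive at any time. The longest of them is *in charge*, with ties going to the latest start. If search $s$ is in charge at time $k$, put
$$\varepsilon_k=\varepsilon_{s,k-s},\qquad x_k=U_s-\sum_{i<k-s}2^{-i-4}\varepsilon_{s,i}.$$
If no search is alive, put $x_k=x_k'$.

*The assumptions.* Let the filtration be generated by the i.i.d. sequence $(N_k,U_k,x_k',(\varepsilon_{k-i,i})_{i\ge0})$. The model is stationary ergodic and lies in $H_0^s$. The forecast densities are at most 4, and (N) holds because $Ed_1(1/4)^2>0$.

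Delete all searches with $s\le0$. This makes the triplets at times $\ge k$ independent of the original triplets at times $\le0$. It changes them with probability at most $\sum_{i>k}i^{-2}\le1/k$. So the mixing coefficients are at most $2/k$.

*The rejection probability.* Let $u=\lceil\delta\sqrt n\rceil$. With probability tending to $1-\exp\{-1/(2\delta^2)\}$, some search starting in $[1,n/2]$ has length at least $u$. Let $s$ be the first of these.

The expected number of such searches whose first $u$ times overlap another search of length at least $u$ is at most $(n/2)u^{-2}\cdot3/u\to0$. So, up to an event of vanishing probability, $s$ is in charge for its first $u$ times.

Put $\theta^*=U_s-\sum_{i\ge0}2^{-i-4}\varepsilon_{s,i}$. While $s$ is in charge, almost surely $\theta^*<x_k$ if and only if $\varepsilon_k=1$. These times therefore contribute at least $(1-\tau)\delta/2-o_p(1)$ to $D_n(\theta^*)$.

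Given all lengths and all variables of search $s$, the remaining terms of $D_n(\theta^*)$ are centered and orthogonal. Their sum has second moment at most $4En'/n\le8/R$. It is therefore below $-R^{-1/4}$ with probability at most $8R^{-1/2}$.

Finally, (7.6) and the ergodic theorem give $c_n^*\le8\alpha^{-1}(2/R)^{1/2}+o_p(1)$. Choosing $\delta$ small and then $R$ large completes the proof. ∎

## References

1. Block, A., Dagan, Y., Golowich, N. and Rakhlin, A. (2022). Smoothed online learning is as easy as statistical learning. arXiv:2202.04690.
2. Davis, B. (1970). On the integrability of the martingale square function. *Israel J. Math.* 8, 187–190.
3. Ehm, W., Gneiting, T., Jordan, A. and Krüger, F. (2016). Of quantiles and expectiles: consistent scoring functions, Choquet representations and forecast rankings. *J. R. Stat. Soc. B* 78, 505–562.
4. Ehm, W. and Krüger, F. (2018). Forecast dominance testing via sign randomization. *Electron. J. Stat.* 12. arXiv:1707.03035.
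5. Escanciano, J. C. (2007). Model checks using residual marked empirical processes. *Statist. Sinica* 17, 115–138.
6. Fogarty, C. B. (2026). Gaussian comparison above the median. arXiv:2607.06874.
7. Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* 3, 100–118.
8. Koul, H. L. and Stute, W. (1999). Nonparametric model checks for time series. *Ann. Statist.* 27, 204–236.
9. Levental, S. (1989). A uniform CLT for uniformly bounded families of martingale differences. *J. Theoret. Probab.* 2, 271–287.
10. Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Mach. Learn.* 2, 285–318.
11. McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* 2, 620–628.
12. Nishiyama, Y. (2000). Weak convergence of some classes of martingales with jumps. *Ann. Probab.* 28, 685–712.
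13. Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* 15, 897–919.
14. Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1679–1706.
15. Pollard, D. (1990). *Empirical Processes: Theory and Applications.* IMS.
16. Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34, 335–343.
17. Rakhlin, A., Sridharan, K. and Tewari, A. (2011). Online learning: stochastic and constrained adversaries. arXiv:1104.5070.
18. Rio, E. (2017). *Asymptotic Theory of Weakly Dependent Random Processes.* Springer.
19. Tsukuda, K. and Nishiyama, Y. (2020). Weak convergence of marked empirical processes in a Hilbert space and its applications. *Electron. J. Stat.* 14, 3914–3938.
20. van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.
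21. van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.
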